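\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst,changepage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\operatorname{Mod}}

\title{On the size of the slow escaping set of a quasimeromorphic mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{1cm}{1cm}
\textbf{Abstract.} We prove that, for every quasimeromorphic mapping of transcendental type, the points of the Julia set that escape more slowly than a prescribed rate contain a compact set of positive capacity. This set can be placed near any point of the Julia set, and it has infinite Hausdorff measure for all the gauge functions $(\log 1/r)^{-p}$. Examples show that this range of gauge functions is exact in every dimension. The proof rests on a new bound for the local index of the iterates, which also settles a conjecture of Bergweiler and Nicks on the Julia sets of entire quasiregular mappings.
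\end{adjustwidth}

\section{Introduction}

The escaping set $I(f)$ of a transcendental meromorphic function $f$ consists of the points whose iterates are all finite and tend to infinity. Eremenko \cite{Eremenko} and Dom\'inguez \cite{Dominguez} showed that it always meets the Julia set $J(f)$. Rippon and Stallard \cite{RS} went on to prove that escape can be arbitrarily slow: for each positive sequence $a_n\to\infty$, the set
\[
I(f,(a_n))=\{x\in I(f): |f^n(x)|\le a_n \text{ for all large } n\}
\]
meets $J(f)$.

The higher-dimensional counterparts of these functions are the quasimeromorphic mappings $f:\R^d\to\Rh^d=\R^d\cup\{\infty\}$, $d\ge2$, of transcendental type, that is, with no limit at infinity. Write
\[
\OO^+_f(U)=\bigcup_{n\ge1}f^n(U),\qquad \OO^-_f(x)=\bigcup_{n\ge0}f^{-n}(x),
\]
and let $E(f)$ be the set of $x\in\R^d$ for which $\OO^-_f(x)$ is finite. When $f$ has no poles, $J(f)$ is defined in \cite{BN} as the set of $x\in\R^d$ such that $\R^d\setminus\OO_f^+(U)$ has capacity zero for every neighbourhood $U$ of $x$. When $f$ has a pole, $J(f)$ consists of $\overline{\OO_f^-(\infty)}$ and those other points for which $\R^d\setminus\OO_f^+(U)$ is always finite \cite{W1}. We omit the point $\infty$ from $J(f)$.

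The statement $I(f,(a_n))\cap J(f)\ne\varnothing$ was extended to mappings without poles by Nicks \cite[Theorem~1]{Nicks}, and to mappings with poles by Warren \cite[Theorem~1.1]{W2}. These are existence theorems, and they leave open how large the set must be. The closest quantitative result that we know of is due to Bergweiler and Peter \cite{BP}. They estimated the Hausdorff measure of $I(f,(a_n))$ for entire functions in the Eremenko--Lyubich class, showing in particular that its dimension is at least one. No positive bound on the dimension holds in general, since $I(f)$ can have dimension zero even for a meromorphic function; see \cite{AC}.

Our main result gives a lower bound with no further hypothesis on $f$. We denote by $\HH_h$ the Hausdorff measure with gauge function $h$, and put
\[
h_p(r)=\left(\log\frac1r\right)^{-p},\qquad p>0.
\]

\begin{thm}\label{Main}
Let $f:\R^d\to\Rh^d$ be quasimeromorphic of transcendental type, with or without poles. Let $a_n\to\infty$ be a positive sequence and let $U$ be an open set that meets $J(f)$. Then there exist a compact set $Z\subset U\cap J(f)$ and $N\in\N$ such that
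\begin{enumerate}
\item[\emph{(i)}] $|f^n|\to\infty$ uniformly on $Z$, and $|f^n(\zeta)|\le a_n$ for all $\zeta\in Z$ and $n\ge N$;
\item[\emph{(ii)}] $\HH_{h_p}(Z)=\infty$ for every $p>0$. In particular, $Z$ has positive capacity.
\end{enumerate}
If $f$ is locally Lipschitz away from its poles, and $h$ is a gauge function with $\log h(r)/\log r\to0$ as $r\to0$, then $Z$ can be chosen so that also
\begin{enumerate}
\item[\emph{(iii)}] $\HH_h(Z)=\infty$.
\end{enumerate}
\end{thm}

Part (iii) applies to every transcendental meromorphic function in the plane.

To prove Theorem~\ref{Main} we need many well separated preimages of a point, whereas degree theory counts preimages with multiplicity. For $d\ge3$ the branch set is not discrete, and an orbit might meet points of high local index again and again. The next result limits this. Here $i(x,f)$ is the local index and $K_I(f)$ is the inner dilatation.

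\begin{thm}\label{Index}
Let $f:\R^d\to\Rh^d$ be non-constant and quasimeromorphic, let $X\subset\R^d$ be a compact set containing no attracting periodic point, and let $L>K_I(f)$. Then there exists $C>0$ such that
\[
i(x,f^n)\le CL^n\quad\text{whenever } x,f(x),\dots,f^n(x)\in X.
\]
\end{thm}

The threshold $K_I(f)$ cannot be lowered. The winding map $w$ of degree two has $K_I(w)=2$, and $i(0,w^n)=2^n$ at its non-attracting fixed point $0$.

High local indices are also an obstacle in the Fatou--Julia theory of entire quasiregular mappings. Bergweiler and Nicks \cite{BN} established properties (i)--(v) below under any one of four extra assumptions: that $d=2$, that $f$ is locally Lipschitz, that the local index is bounded, or that $f$ does not have the pits effect. They conjectured that no extra assumption is needed; the problem is recalled in \cite[Section~2.3]{W2}. We prove their conjecture on the way to Theorem~\ref{Main}.

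\begin{thm}\label{Conj}
Let $f:\R^d\to\R^d$ be quasiregular of transcendental type. Then $J(f)$ has positive capacity, as does $\overline{\OO^-_f(x)}$ for every $x\notin E(f)$. Moreover,
\begin{enumerate}
\item[\emph{(i)}] $\R^d\setminus\OO_f^+(U)\subset E(f)$ for every open set $U$ that meets $J(f)$;
\item[\emph{(ii)}] $J(f)\subset\overline{\OO_f^-(x)}$ for every $x\in\R^d\setminus E(f)$;
\item[\emph{(iii)}] $J(f)=\overline{\OO_f^-(x)}$ for every $x\in J(f)\setminus E(f)$;
\item[\emph{(iv)}] $J(f)$ is perfect;
\item[\emph{(v)}] $J(f^p)=J(f)$ for every $p\in\N$.
\end{enumerate}
\end{thm}

Finally, Theorem~\ref{Main}(ii) is best possible.

\begin{thm}\label{Sharp}
Let $d\ge2$ and let $h$ be a gauge function such that $\liminf_{r\to0}h(r)/h_p(r)=0$ for every $p>0$. Then there is a quasimeromorphic mapping $f:\R^d\to\Rh^d$ of transcendental type, with infinitely many poles, for which $\HH_h(I(f)\cup J(f))=0$.
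\end{thm}

Together, Theorems~\ref{Main} and~\ref{Sharp} account for every gauge function.

\begin{cor}
Let $d\ge2$ and let $h$ be a gauge function. Then $\HH_h(I(f,(a_n))\cap J(f))>0$ for all quasimeromorphic $f:\R^d\to\Rh^d$ of transcendental type and all positive sequences $a_n\to\infty$ if and only if $\liminf_{r\to0}h(r)/h_p(r)>0$ for some $p>0$. In that case the measure is always infinite.
\end{cor}

Section~2 collects the known results that we use, and Theorem~\ref{Index} is proved in Section~3. In Section~4 we show how a suitable sequence of covering sets produces a measure on slow escaping points. These sequences are constructed in Section~5 when there are finitely many poles, and in Section~6 when there are infinitely many. Theorems~\ref{Main} and~\ref{Conj} are deduced in Section~7, and Section~8 contains the example for Theorem~\ref{Sharp}.

\section{Preliminary results}

\subsection{Quasiregular and quasimeromorphic mappings}

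Our general reference is \cite{Rickman}. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and $S(r)=\partial B(0,r)$.

A continuous map $f\in W^1_{d,loc}(\Omega)$ from a domain $\Omega\subset\R^d$ to $\R^d$ is quasiregular if there are constants $K_O,K_I\ge1$ such that
\[
\max_{|v|=1}|Df(x)v|^d\le K_OJ_f(x),\qquad J_f(x)\le K_I\min_{|v|=1}|Df(x)v|^d
\]
almost everywhere. The least such constants are $K_O(f)$ and $K_I(f)$, and $f$ is $K$-quasiregular if both are at most $K$. A continuous map into $\Rh^d$ is quasimeromorphic if it is quasiregular in local M\"obius coordinates, with bounded dilatations. Non-constant quasimeromorphic maps are discrete, open and sense-preserving.

The local index $i(x,f)$ is the infimum, over neighbourhoods $V$ of $x$, of the largest number of preimages that a point has in $V$. For a bounded set $A$, let
\[
\mu(y,f,A)=\sum_{x\in A\cap f^{-1}(y)}i(x,f).
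\]
We use three standard facts from degree theory; see \cite[Section~I.4]{Rickman}.
\begin{enumerate}
\item[(D1)] $i(x,g\circ f)=i(f(x),g)\,i(x,f)$.
\item[(D2)] Every $x$ has a neighbourhood $V$ with $\mu(y,f,V)\le i(x,f)$ for all $y$. Hence $i(\cdot,f)$ is upper semicontinuous, and $\mu(\cdot,f,A)$ is bounded when $A$ is compact.
\item[(D3)] If $D$ is a relatively compact subdomain of the domain of $f$, then $\mu(\cdot,f,D)$ is constant on each component of $\Rh^d\setminus f(\partial D)$.
\end{enumerate}

The next lemma lists the analogues of the theorems of Picard \cite{Rickman80}, Montel \cite[Theorem~5]{Miniowitz} and Harnack (see \cite[Chapter~VI]{Rickman} or \cite[Section~8]{BN}).

\begin{lem}\label{Classical}
\begin{enumerate}
\item[\emph{(i)}] A quasimeromorphic map $f$ of transcendental type takes all but finitely many values infinitely often. In particular, $E(f)$ is finite.
\item[\emph{(ii)}] There exists $q=q(d,K)\in\N$ with the following property. Let $\epsilon>0$ and let $g_n:D\to\R^d$ be $K$-quasiregular maps on a domain $D$, each omitting $q$ points that lie in a fixed bounded set and are at least $\epsilon$ apart. Then a subsequence converges locally uniformly, either to a map into $\R^d$ or to $\infty$.
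\item[\emph{(iii)}] If $g:D\to\R^d$ is $K$-quasiregular with $|g|>1$, and $Y\subset D$ is compact, then $\max_Y\log|g|\le C\min_Y\log|g|$, where $C$ depends only on $K$, $D$ and $Y$.
\end{enumerate}
\end{lem}

Let $M(r)$ and $m(r)$ be the maximum and minimum of $|f|$ on $S(r)$. We need Warren's growth result \cite[Theorem~1.2, Corollary~1.3 and Lemma~3.1]{W2}.

\begin{lem}\label{Growth}
Let $f$ be quasimeromorphic of transcendental type with finitely many poles, possibly none. Then $M(r)$ is strictly increasing for large $r$ and, for every $A>1$,
\[
\frac{M(Ar)}{M(r)}\to\infty\quad\text{and}\quad\frac{\log M(r)}{\log r}\to\infty\quad\text{as } r\to\infty.
\]
\end{lem}

\subsection{Capacity, modulus and Hausdorff measure}

For a compact subset $C$ of an open set $G$, the capacity $\capacity(G,C)$ is the infimum of $\int|\nabla u|^d$ over $u\in C_0^\infty(G)$ with $u\ge1$ on $C$. We say that $C$ has capacity zero if this vanishes for bounded $G$. A closed set has capacity zero if all its compact subsets do.

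We write $\Mod(\Gamma)$ for the conformal modulus of a path family, and $\omega$ for the area of $S(1)$. For $0<a<b$, the number $\omega(\log(b/a))^{1-d}$ equals $\capacity(B(x,b),\overline B(x,a))$. It also bounds the modulus of any family of paths joining $\overline B(x,a)$ to the complement of $B(x,b)$. The following statements are \cite[Theorem~10.12]{Vaisala} and \cite[Theorems~II.2.4 and~II.10.11]{Rickman}.

\begin{lem}\label{Modulus}
Let $f:\Omega\to\R^d$ be non-constant and quasiregular.
\begin{enumerate}
\item[\emph{(i)}] If two disjoint sets both meet $\partial B(x,\rho)$ for every $\rho\in(a,b)$, then the paths joining them in $\{z:a<|z-x|<b\}$ have modulus at least $c_d\log(b/a)$, where $c_d>0$ depends only on $d$.
\item[\emph{(ii)}] If $\Gamma$ is a path family in a Borel set on which $f$ is at most $N$-to-one, then $\Mod(\Gamma)\le K_O(f)N\Mod(f\Gamma)$.
\item[\emph{(iii)}] If $G\subset\Omega$ is open, $C\subset G$ is compact and $\mu(y,f,C)\ge k$ for all $y\in f(C)$, then
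\[
\capacity(f(G),f(C))\le \frac{K_I(f)}{k}\capacity(G,C).
\]
\end{enumerate}
\end{lem}

A gauge function is a continuous increasing function $h$ on an interval $[0,\eta)$ with $h(0)=0$. The measure $\HH_h(A)$ is the limit, as $\delta\to0$, of the infimum of $\sum_j h(\diam A_j)$ over countable covers of $A$ by sets of Euclidean diameter at most $\delta$. We treat Borel measures as outer measures. The following is due to Wallin \cite{Wallin}; it is stated in this form in \cite[Section~2]{BN}.

\begin{lem}\label{Wallin}
If $Z\subset\R^d$ is compact and $\HH_{h_p}(Z)>0$ for some $p>d-1$, then $Z$ has positive capacity.
\end{lem}

\subsection{The Julia set and attracting cycles}

A set $\Lambda\subset\R^d$ is backward invariant if $f^{-1}(\Lambda)\subset\Lambda$. The next lemma is taken from \cite{BN} and \cite{W1}; see also \cite[Theorem~2.5]{W2}.

\begin{lem}\label{Julia}
Let $f$ be quasimeromorphic of transcendental type. Then $J(f)$ is closed, infinite and backward invariant, and $f(J(f))\subset J(f)\cup\{\infty\}$. If $f$ has a pole and $U$ is an open set meeting $J(f)$, then $\OO_f^+(U)\supset\R^d\setminus E(f)$.
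\end{lem}

A point $\xi\in\R^d$ with $f^p(\xi)=\xi$ is attracting if $f^{pk}\to\xi$ uniformly on a neighbourhood of $\xi$ as $k\to\infty$.

\begin{lem}\label{NoAttr}
There is no attracting periodic point in $J(f)$, and there is none in $\overline{\OO_f^-(x)}$ if $x$ is not periodic.
\end{lem}

\begin{proof}
Let $\xi$ be attracting and let $W$ be a bounded open set containing its cycle. By uniform convergence and continuity, $\xi$ has a neighbourhood $V$ with $f^n(V)\subset W$ for all $n\ge0$. Thus $\xi\notin J(f)$. If $x$ is not periodic, we can choose $W$ with $x\notin W$, and then $V\cap\OO_f^-(x)=\varnothing$.
\end{proof}

\section{Growth result for the local index}

In this section $f:\R^d\to\Rh^d$ is non-constant and quasimeromorphic. Put
\[
\kappa(x)=\left(\frac{i(x,f)}{K_I(f)}\right)^{1/(d-1)}\ge K_I(f)^{1/(1-d)}.
\]
It is classical that $f$ has H\"older exponent $\kappa(x)$ at a point $x$ that is not a pole \cite[Theorem~III.4.7]{Rickman}. We need the constant and the radius in this estimate to be independent of $x$, so we adapt the classical argument.

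\begin{lem}\label{Holder}
Let $Y\subset\R^d$ be a compact set containing no pole. There exist $\rho_0,C_0>0$ such that
\[
|f(x')-f(x)|\le C_0|x'-x|^{\kappa(x)}\quad\text{for all } x\in Y \text{ and } x'\in\overline B(x,\rho_0).
\]
\end{lem}

\begin{proof}
Choose $r_0>0$ so that the closed $r_0$-neighbourhood $Y'$ of $Y$ contains no pole. Let $N=\sup_y\mu(y,f,Y')<\infty$ and $T>\diam f(Y')$. Fix $\epsilon\in(0,1)$ such that
\begin{equation}\label{eps}
K_O(f)N\omega\left(\log\frac1\epsilon\right)^{1-d}<c_d\log2 .
\end{equation}
Let $x\in Y$ and $r=|x'-x|\le\rho_0:=r_0/4$. We may assume that $s=|f(x')-f(x)|$ is positive. Let $W$ be the component of $f^{-1}(B(f(x),\epsilon s))$ containing $x$.

We claim that $W\subset B(x,2r)$. Otherwise $W$ meets $\partial B(x,\rho)$ for every $\rho\in(r,2r)$. By the maximum principle, so does
\[
F=\{z\in B(x,2r):|f(z)-f(x)|\ge s\}.
\]
Let $\Gamma$ be the family of paths joining $W$ to $F$ in $\{z:r<|z-x|<2r\}$. Their images join $B(f(x),\epsilon s)$ to the complement of $B(f(x),s)$. So Lemma~\ref{Modulus}(i) and (ii) give
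\[
c_d\log2\le\Mod(\Gamma)\le K_O(f)N\omega\left(\log\frac1\epsilon\right)^{1-d},
\]
contrary to \eqref{eps}.

It follows that $f(\partial W)\subset\partial B(f(x),\epsilon s)$. Hence $C=W\cap f^{-1}(\overline B(f(x),\epsilon s/2))$ is compact and, by (D3), $\mu(y,f,C)\ge i(x,f)$ for every $y\in\overline B(f(x),\epsilon s/2)$. Apply Lemma~\ref{Modulus}(iii) with $G=B(x,r_0)$. As $C\subset B(x,2r)$ and $f(G)\subset B(f(x),T)$, we obtain
\[
\omega\left(\log\frac{2T}{\epsilon s}\right)^{1-d}\le\capacity(f(G),f(C))\le\frac{K_I(f)}{i(x,f)}\,\omega\left(\log\frac{r_0}{2r}\right)^{1-d}.
\]
This says that $s\le(2T/\epsilon)(2r/r_0)^{\kappa(x)}$. Since $\kappa(x)\le N$, the lemma follows.
\end{proof}

In particular, $f$ is H\"older continuous with exponent $K_I(f)^{1/(1-d)}$ on each compact set without poles.

For a compact set $X\subset\R^d$, write
\[
X(n)=\{x: f^j(x)\in X\text{ for }0\le j\le n\}.
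\]
These sets are compact, and $X(1)$ contains no pole.

\begin{proof}[Proof of Theorem~\ref{Index}]
By (D2), the sets
\[
A_n=\{x\in X(n): i(x,f^k)\ge L^k\text{ for }1\le k\le n\}
\]
form a decreasing sequence of compact sets.

Suppose first that $A_{n_0}=\varnothing$ for some $n_0$. Then each $x\in X(n_0)$ satisfies $i(x,f^k)<L^k$ for some $k\in\{1,\dots,n_0\}$. Given $x\in X(n)$, we remove such initial segments from its orbit, one after another, until fewer than $n_0$ steps remain. By (D1),
\[
i(x,f^n)\le\Big(\max_X i(\cdot,f)\Big)^{n_0}L^n,
\]
as required.

Otherwise there is a point $x\in\bigcap_nA_n$. We shall obtain a contradiction by finding an attracting periodic point in $X$. Fix $L_1\in(K_I(f),L)$. Since $i(x,f^n)/L_1^n\to\infty$, every tail of this sequence attains its minimum. By (D1) there are therefore infinitely many $j$, which we call good, such that $z=f^j(x)$ satisfies
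\begin{equation}\label{good}
i(z,f^n)\ge L_1^n\quad\text{for all }n\ge0.
\end{equation}
This selection of times is the one familiar from Pliss's lemma \cite{Pliss}.

Choose $\theta\in(0,1)$ with $\lambda:=\theta(L_1/K_I(f))^{1/(d-1)}>1$. As $\kappa$ has a positive lower bound, Lemma~\ref{Holder} gives $\rho\in(0,1)$ such that
\begin{equation}\label{absorb}
|f(y')-f(y)|\le|y'-y|^{\theta\kappa(y)}\quad\text{for }y\in X(1)\text{ and } y'\in\overline B(y,\rho).
\end{equation}
Let $z=f^j(x)$ with $j$ good. By (D1) and \eqref{good},
\[
e_n:=\prod_{k=0}^{n-1}\theta\kappa(f^k(z))=\theta^n\left(\frac{i(z,f^n)}{K_I(f)^n}\right)^{1/(d-1)}\ge\lambda^n\ge1 .
\]
Thus $\rho^{e_n}\le\rho$ for all $n$, so \eqref{absorb} can be applied at every step along the orbit of $z$. By induction,
\begin{equation}\label{shrink}
f^n(\overline B(z,\rho))\subset\overline B(f^n(z),\rho^{e_n})\subset\overline B(f^n(z),\rho^{\lambda^n})\quad\text{for all }n\ge0.
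\end{equation}

Since $X$ is compact, there are good times $j$ and $j+p$ with $|f^{j+p}(x)-f^j(x)|<\rho/4$ and with $p$ so large that $\rho^{\lambda^p}<\rho/4$. Put $z=f^j(x)$ and $B=\overline B(z,\rho)$. By \eqref{shrink}, $f^p(B)\subset B(z,\rho/2)$, and the nested compact sets $f^{pk}(B)$ have diameters tending to $0$. They shrink to a point $\xi$ in the interior of $B$, which is fixed by $f^p$ and is attracting. Since $\xi=\lim_k f^{pk}(z)\in X$, this is the desired contradiction.
\end{proof}

We say that a compact set $X$ \emph{covers itself $D$ times} if $\mu(y,f,X)\ge D$ for all $y\in X$. Theorem~\ref{Index} converts this count with multiplicity into a count of separated points.

\begin{lem}\label{Separated}
Let $X\subset\R^d$ be a compact set that contains no attracting periodic point and covers itself $D$ times. Let $1\le b<D/K_I(f)$. Then there exist $\ell\in\N$ and $\delta>0$ such that each $y\in X$ has at least $b^\ell$ preimages under $f^\ell$ in $X(\ell)$ that are pairwise at least $\delta$ apart.
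\end{lem}

\begin{proof}
Take $L\in(K_I(f),D/b)$, let $C$ be as in Theorem~\ref{Index}, and choose $\ell$ with $D^\ell\ge CL^\ell b^\ell$. By (D1), $\mu(y,f^\ell,X(\ell))\ge D^\ell$ for $y\in X$.

By (D2) and Theorem~\ref{Index}, $X(\ell)$ is covered by open sets $V$ with $\mu(\cdot,f^\ell,V)\le CL^\ell$. Choose $\delta>0$ so that every ball $B(x,\delta)$ with $x\in X(\ell)$ lies in one of them. Given $y\in X$, let $P$ be a maximal subset of $X(\ell)\cap f^{-\ell}(y)$ whose points are at least $\delta$ apart. The balls $B(x,\delta)$, $x\in P$, cover $X(\ell)\cap f^{-\ell}(y)$. So $P$ has at least $D^\ell/(CL^\ell)\ge b^\ell$ elements.
\end{proof}

\section{Holding-up lemma with branching}

In Sections~4--7, $f:\R^d\to\Rh^d$ is quasimeromorphic of transcendental type. Slow escape is obtained in \cite{RS,Nicks,W2} by holding an orbit up in sets that cover themselves. We ask that these sets cover themselves many times.

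\begin{defn}
A covering sequence is a sequence of non-empty compact sets $X_k\subset\R^d$, $k\in\N$, such that
\begin{enumerate}
\item[\emph{(X1)}] $\min\{|x|:x\in X_k\}\to\infty$ as $k\to\infty$;
\item[\emph{(X2)}] $f(X_k)\supset X_{k+1}$ for all $k$;
\item[\emph{(X3)}] for each $D$, there are infinitely many $k$ for which $X_k$ covers itself $D$ times.
\end{enumerate}
\end{defn}

The next lemma combines two earlier ideas. One is the use of long waiting times to control a mass distribution, as in \cite{BP}. The other is Bergweiler's method of estimating Hausdorff measure from separated preimages and H\"older continuity \cite[Section~9]{B1}.

\begin{lem}\label{HoldUp}
Let $(X_k)$ be a covering sequence whose members contain no attracting periodic point. Suppose that $f$ is H\"older continuous with exponent $\alpha\in(0,1]$ on each compact set without poles, and let $c_n\ge1$ be a non-decreasing sequence tending to infinity. Then there exist a compact set $Z\subset\bigcup_kX_k$ and a probability measure $\nu$ on $Z$ such that
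\begin{enumerate}
\item[\emph{(i)}] $|f^n|\to\infty$ uniformly on $Z$, and $|f^n|\le c_n$ on $Z$ for all large $n$;
\item[\emph{(ii)}] for each $\beta>0$ and all sufficiently large $n$, every set $A$ with $\diam A\le\exp(-3nc_n\alpha^{-n})$ satisfies $\nu(A)\le e^{-\beta n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k_1<k_2<\dots$ so that $W_t:=X_{k_t}$ covers itself $D_t$ times, where $D_t>e^tK_I(f)$. Let $\ell_t$ and $\delta_t$ be given by Lemma~\ref{Separated} for $X=W_t$ and $b=e^t$, and put $b_t=\lceil e^{t\ell_t}\rceil$. Let $Y_t=X_1\cup\dots\cup X_{k_{t+1}}$. Choose an increasing sequence $\gamma_t\ge1$ such that $Y_t\subset B(0,\gamma_t)$, $\delta_t>e^{-\gamma_t}$ and
\begin{equation}\label{HolderT}
|f(x)-f(x')|\le e^{\gamma_t}|x-x'|^\alpha\quad\text{for }x,x'\in Y_t(1).
\end{equation}

We divide time into stages, and each stage into blocks. Stage $t$ starts at time $s_t$. It consists of $w_t$ waiting blocks of length $\ell_t$, followed by one transit block of length $k_{t+1}-k_t$. Thus $s_1=0$ and $s_{t+1}=s_t+w_t\ell_t+k_{t+1}-k_t$. We choose the integers $w_t$ successively, so large that
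\begin{equation}\label{wait}
c_{s_{t+1}}\ge\gamma_{t+1}\quad\text{and}\quad w_t\ell_t\ge s_t+k_{t+2}+\ell_{t+1}.
\end{equation}
Define $F_n=W_t$ for $s_t\le n\le s_t+w_t\ell_t$, and $F_{s_t+w_t\ell_t+j}=X_{k_t+j}$ for $0\le j\le k_{t+1}-k_t$. Consider the compact sets
\[
Z_n=\{x:f^j(x)\in F_j\text{ for }0\le j\le n\},\qquad Z=\bigcap_nZ_n.
\]
For the rest of the proof, $n$ and $t$ are related by $s_t\le n<s_{t+1}$, with $t\ge2$. Then $F_j\subset Y_t$ for $j\le n$, and $\gamma_t\le c_n$ by \eqref{wait}. Together with (X1), this gives (i).

Let $\Pi_n$ be the product, over all waiting blocks completed by time $n$, of the number $b_u$, where $u$ is the stage of the block. The completed waiting blocks of stages $t-1$ and $t$ have total length at least $w_{t-1}\ell_{t-1}$. The rest of $[0,n]$ has length at most $s_{t-1}+k_{t+1}+\ell_t$. By \eqref{wait}, these blocks therefore fill at least half of $[0,n]$, and so
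\begin{equation}\label{Pi}
\Pi_n\ge e^{(t-1)n/2}.
\end{equation}

Let $T$ be the end of a block, and choose a point of $F_T$. We pull it back to time $0$ one block at a time. Across a waiting block of stage $u$, replace each point by $b_u$ preimages in $W_u(\ell_u)$ that are pairwise at least $\delta_u$ apart. Across a transit block, use (X2) to replace each point by one preimage whose orbit passes through the prescribed sets. The result is a set $P_T\subset Z_T$ of $\Pi_T$ points. Let $\nu_T$ be the uniform probability measure on $P_T$, and let $\nu$ be a weak limit of these measures along a sequence $T\to\infty$. Then $\nu(Z_n)=1$ for all $n$, so $\nu(Z)=1$.

Suppose that $\diam A\le\exp(-3nc_n\alpha^{-n})$, and take an open set $V\supset A$ with $\diam V\le\exp(-2nc_n\alpha^{-n})$. For $x,x'\in V\cap Z_n$ and $j\le n$, repeated use of \eqref{HolderT} gives
\begin{equation}\label{close}
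|f^j(x)-f^j(x')|\le e^{n\gamma_t}|x-x'|^{\alpha^n}\le e^{n\gamma_t-2nc_n}\le e^{-\gamma_t}<\min_{u\le t}\delta_u.
\end{equation}
Let $T\ge n$, and let $n'$ be the last end of a block with $n'\le n$. The set $f^{n'}(P_T)$ has $\Pi_T/\Pi_n$ points. If distinct points of $P_T$ have the same image under $f^{n'}$, then their orbits merge during a waiting block of some stage $u\le t$. At the start of that block they are at least $\delta_u$ apart. By \eqref{close}, $f^{n'}$ is therefore injective on $V\cap P_T$, and so $\nu_T(V)\le1/\Pi_n$. As $V$ is open, $\nu(A)\le\nu(V)\le1/\Pi_n$. Now (ii) follows from \eqref{Pi}.
\end{proof}

The next two sections supply the covering sequences.

\begin{prop}\label{Exist}
Every closed, infinite, backward invariant set $\Lambda\subset\R^d$ contains a covering sequence.
\end{prop}

It suffices to find a covering sequence $(X_k)$ in $\R^d$ such that
\begin{equation}\label{meets}
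f(X_k)\cap\Lambda\ne\varnothing\quad\text{for infinitely many }k.
\end{equation}
Indeed, (X2) and backward invariance then show that every $X_k$ meets $\Lambda$. Since all preimages of points of $\Lambda$ lie in $\Lambda$, the sets $X_k\cap\Lambda$ inherit (X1)--(X3).

\section{Proof of Proposition~\ref{Exist}: Finitely many poles}

Suppose that $f$ has finitely many poles, possibly none. By Lemma~\ref{Growth}, there is $R>0$ such that all poles lie in $B(0,R)$ and $M$ is continuous and strictly increasing on $[R,\infty)$, with $M(r)\ge2r$ there. We distinguish two cases according to whether the set
\[
\mathcal R=\{r\ge2R: m(\rho)\le4r\text{ for all }\rho\in[r,2r]\}
\]
is bounded. This takes the place of the pits effect used in \cite{BN,Nicks,W2}.

\subsection{Functions with large minimum modulus}

Assume that $\mathcal R$ is bounded. By Lemma~\ref{Classical}(i), some $w\in\Lambda$ has infinitely many preimages, so
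\[
d_k:=\mu(w,f,B(0,2^{k-1}))\to\infty.
\]
For large $k$ we have $|w|\le2^{k+1}$, and there is $\rho\in[2^{k-1},2^k]$ with $m(\rho)>2^{k+1}$. By (D3), every $y$ with $|y|\le2^{k+1}$ satisfies
\[
\mu(y,f,B(0,2^k))\ge\mu(y,f,B(0,\rho))=\mu(w,f,B(0,\rho))\ge d_k.
\]
By (D2), we can let $\sigma_k\to\infty$ so slowly that $\sup_y\mu(y,f,\overline B(0,\sigma_k))\le d_k/2$ for large $k$. Put $X_k=\{x:\sigma_k\le|x|\le2^k\}$. Then, for large $k$,
\[
\mu(y,f,X_k)\ge d_k/2\quad\text{for all }y\in X_k\cup X_{k+1}\cup\{w\}.
\]
After finitely many terms are discarded, $(X_k)$ is a covering sequence satisfying \eqref{meets}.

\subsection{Functions with small minimum modulus}

Assume now that $\mathcal R$ is unbounded. We use Nicks's unions of shells and cones, and his way of travelling between scales \cite[Section~3.4]{Nicks}, together with a counting argument from \cite[Section~3]{BN}.

For $i\in\N$, choose pairwise disjoint non-degenerate closed intervals $I_i\subset(1,2)$ with midpoints $\rho_i$. Choose also pairwise disjoint non-degenerate closed spherical caps $\Sigma_i\subset S(1)$ with centres $v_i$. Put
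\[
S_i=\{x:|x|\in I_i\},\quad C_i=\{\lambda v: v\in\Sigma_i,\ \tfrac12\le\lambda\le2\},\quad Q_i=S_i\cup C_i.
\]
No point lies in more than two of the compact sets $Q_i$. The union $\Omega_i$ of the interiors of $S_i$ and $C_i$ is a domain containing $S(\rho_i)\cup\{v_i\}$. Let $q$ be the constant of Lemma~\ref{Classical}(ii) for the dilatation of $f$.

\begin{lem}\label{Cover}
For each $N\in\N$ there is $r(N)\ge2R$ such that the following hold whenever $r\ge r(N)$ and $i\le N$.
\begin{enumerate}
\item[\emph{(C1)}] Suppose that $s=M(r)$, or that $r\in\mathcal R$ and $r\le s\le M(r)$. Then $f(rQ_i)\supset sQ_j$ for all but at most $2q$ indices $j\le N$.
\item[\emph{(C2)}] If $r\in\mathcal R$, then $f(rQ_i)$ meets $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (C1) fails for a fixed $i$ and for sequences $r_n\to\infty$ and $s_n$. Then $g_n(x)=f(r_nx)/s_n$, considered on $\Omega_i$, omits a point of $Q_j$ for more than $2q$ indices $j\le N$. Either $q$ of these points lie in distinct shells $S_j$, or $q$ of them lie in distinct cones $C_j$. By Lemma~\ref{Classical}(ii), a subsequence of $(g_n)$ converges locally uniformly to a finite map or to $\infty$. The first is impossible, because Lemma~\ref{Growth} gives
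\[
\max_{S(\rho_i)}|g_n|\ge\frac{M(\rho_ir_n)}{M(r_n)}\to\infty.
\]
The second is also impossible. If $s_n=M(r_n)$ then $|g_n(v_i)|\le1$, and otherwise $\min_{S(\rho_i)}|g_n|\le4r_n/s_n\le4$.

Suppose next that (C2) fails for a fixed $i$ and a sequence $r_n\to\infty$ in $\mathcal R$. The maps $x\mapsto f(r_nx)$ omit the infinite set $\Lambda$ on $\Omega_i$, and their maxima on $S(\rho_i)$ tend to infinity. By Lemma~\ref{Classical}(ii), a subsequence tends to $\infty$ uniformly on a shell about $S(\rho_i)$. Along this subsequence, Lemma~\ref{Classical}(iii) gives
\[
\log M(\rho_ir_n)\le C\log m(\rho_ir_n)\le C\log(4r_n)
\]
for large $n$, which contradicts Lemma~\ref{Growth}.
\end{proof}

Put $N_t=4t+12q$, and choose $T_t\in\mathcal R$ with $T_t\ge M(r(N_t))$ and $T_{t+1}\ge M(T_t)$. Call an index $j\le N_t$ \emph{poor at level $t$} if $T_tQ_j\not\subset f(T_tQ_i)$ for at least $N_t/2$ indices $i\le N_t$. By (C1), this inclusion fails for at most $2qN_t$ pairs $(i,j)$. So there are at most $4q$ poor indices.

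We shall choose sets $G_t\subset\{1,\dots,N_t\}$ that contain no poor index and omit at most $6q$ indices, and put
\[
W_t=\bigcup_{i\in G_t}T_tQ_i.
\]
Each $y\in W_t$ then lies in $f(T_tQ_i)$ for at least $N_t/2-6q=2t$ indices $i\in G_t$, and so has at least $t$ distinct preimages in $W_t$. Thus $W_t$ covers itself $t$ times. By (C2), $f(W_t)$ meets $\Lambda$.

Let $G_1$ consist of the indices that are not poor at level $1$, and suppose that $G_t$ has been chosen. Write $M^k$ for the $k$-th iterate of $M$. The intervals $M^k([T_t,M(T_t)])$, $k\ge1$, cover $[M(T_t),\infty)$. Hence $M^k(s)=T_{t+1}$ for some $k\ge1$ and $s\in[T_t,M(T_t)]$. By (C1), we can successively choose $i_0,\dots,i_{k-1}\le N_t$ so that, in the list
\begin{equation}\label{list}
W_t,\quad sQ_{i_0},\quad M(s)Q_{i_1},\quad\dots,\quad M^{k-1}(s)Q_{i_{k-1}},
\end{equation}
the image of each set contains the next. Since $M^k(s)\ge M(r(N_{t+1}))$, we have $M^{k-1}(s)\ge r(N_{t+1})$. So, by (C1) again, the image of the last set contains $T_{t+1}Q_j$ for all but at most $2q$ indices $j\le N_{t+1}$. Let $G_{t+1}$ consist of those $j$ for which this inclusion holds and which are not poor at level $t+1$.

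Writing out the lists \eqref{list} for $t=1,2,\dots$ in order, we get a sequence satisfying (X2), (X3) and \eqref{meets}. It also satisfies (X1), because the sets in \eqref{list} lie outside $B(0,T_t/2)$.

\section{Proof of Proposition~\ref{Exist}: Infinitely many poles}

Here we adapt Warren's pole-hopping construction \cite[Section~5]{W2}, using $k$ poles at the $k$-th step. Let $P$ be the finite set of values that $f$ takes only finitely often. Since $\Lambda\not\subset P$ and $\Lambda$ is backward invariant, $\Lambda$ is unbounded.

Put $R_1=1$ and suppose that $R_k$ has been chosen. Take $k$ pairwise disjoint closed balls, centred at poles and disjoint from $P\cup\overline B(0,R_k)$, and let $V_k$ be their union. As $f$ is open, there is $R_{k+1}\ge R_k+1$ such that the image of each ball contains $\{y:|y|\ge R_{k+1}\}$.

Every $y\in V_k$ has $k$ distinct preimages outside $\overline B(0,R_{k+1})$. Take small disjoint balls about these preimages. The image of each one contains a neighbourhood of $y$. By compactness of $V_k$, there is therefore $R_k'>R_{k+1}$ such that every point of $V_k$ has at least $k$ preimages in
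\[
A_k=\{x:R_{k+1}\le|x|\le R_k'\}.
\]
The compact set $X_k=V_k\cup A_k$ lies outside $B(0,R_k)$ and covers itself $k$ times. Its image contains $\{y:|y|\ge R_{k+1}\}$, and so contains $X_{k+1}$ and meets $\Lambda$. This completes the proof of Proposition~\ref{Exist}.

\section{Proof of Theorem~\ref{Main} and Theorem~\ref{Conj}}

\subsection{Slow escape in backward invariant sets}

Both theorems follow from the next statement.

\begin{prop}\label{General}
Let $\Lambda\subset\R^d$ be closed, infinite and backward invariant, and suppose that it contains no attracting periodic point. Let $a_n\to\infty$ be positive and non-decreasing. Then there exist a compact set $Z_0\subset\Lambda$ and a probability measure $\nu$ on $Z_0$ such that
\begin{enumerate}
\item[\emph{(i)}] $|f^n|\to\infty$ uniformly on $Z_0$, and $|f^n|\le a_n$ on $Z_0$ for all large $n$;
\item[\emph{(ii)}] for each $p>0$, $\nu(A)\le h_p(\diam A)$ whenever $\diam A$ is sufficiently small.
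\end{enumerate}
In particular, $\Lambda$ has positive capacity. If $f$ is locally Lipschitz away from its poles and $g$ is a gauge function with $\log g(r)/\log r\to0$, we can also arrange that
\begin{enumerate}
\item[\emph{(iii)}] $\nu(A)\le g(\diam A)$ whenever $\diam A$ is sufficiently small.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\alpha=1$ in the Lipschitz case, and $\alpha=K_I(f)^{1/(1-d)}$ otherwise. Choose a non-decreasing sequence $c_n\ge1$ with $c_n\to\infty$ and $c_n\le\min\{n,a_n\}$ for large $n$. If $g$ is given, then
\[
\eta_n:=\sup\{\log g(r)/\log r: 0<r\le e^{-n}\}
\]
is defined for large $n$ and decreases to $0$. In this case we also require that $c_{n+1}\eta_n\le1$ for large $n$.

Proposition~\ref{Exist} and Lemma~\ref{HoldUp} provide $Z_0\subset\Lambda$ and $\nu$, and (i) holds. The numbers $r_n=\exp(-3nc_n\alpha^{-n})$ decrease to $0$. By Lemma~\ref{HoldUp}(ii), $\nu$ has no atoms, so it is enough to consider sets $A$ whose diameter $r$ lies in $(r_{n+1},r_n]$ for some large $n$.

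With $\tau=1+\log(1/\alpha)$ we have
\[
\log\frac1r\le3(n+1)^2\alpha^{-n-1}\le e^{\tau n}.
\]
Taking $\beta=p\tau$ in Lemma~\ref{HoldUp}(ii) gives $\nu(A)\le e^{-p\tau n}\le h_p(r)$, which is (ii). Summing over a cover shows that $\HH_{h_p}(Z_0)\ge1$, so $Z_0$ has positive capacity by Lemma~\ref{Wallin}.

In the situation of (iii), we have $\alpha=1$ and $r\le e^{-n}$. Hence
\[
g(r)\ge r^{\eta_n}\ge\exp(-3(n+1)c_{n+1}\eta_n)\ge e^{-4n},
\]
and it suffices to take $\beta=4$.
\end{proof}

\subsection{Proof of Theorem~\ref{Conj}}

By Lemmas~\ref{Julia} and~\ref{NoAttr}, Proposition~\ref{General} applies to $\Lambda=J(f)$. So $J(f)$ has positive capacity, and it is uncountable.

Let $x\notin E(f)$. Any periodic point in the infinite set $\OO_f^-(x)$ belongs to a cycle through $x$, and $E(f)$ is finite. So there is a non-periodic point $x_0\in\OO_f^-(x)\setminus E(f)$. The set $\Lambda=\overline{\OO_f^-(x_0)}$ is closed and infinite, and it is backward invariant because $f$ is open. By Lemma~\ref{NoAttr} and Proposition~\ref{General}, $\Lambda$ has positive capacity. Hence so does $\overline{\OO_f^-(x)}$.

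Bergweiler and Nicks \cite{BN} observed that (i)--(v) follow from this capacity statement. We include the short argument. If an open set $U$ meets $J(f)$, then $\R^d\setminus\OO_f^+(U)$ is closed, backward invariant and of capacity zero. So it contains no point outside $E(f)$. This proves (i), and hence (ii). Part (iii) follows because $J(f)$ is closed and backward invariant. If $U\cap J(f)$ were a single point $z$, then by (i) the uncountable set $J(f)\setminus E(f)$ would lie in the orbit of $z$. This proves (iv).

For (v), note that $f^p$ is of transcendental type, and that $J(f^p)\subset J(f)$ by definition. Suppose that $f(z)\in J(f^p)$ and let $V$ be an open neighbourhood of $z$. By (i) for $f^p$, the set $\OO^+_{f^p}(f(V))$ has finite complement. By Lemma~\ref{Classical}(i), so does its image under $f^{p-1}$, and this image lies in $\OO^+_{f^p}(V)$. Thus $z\in J(f^p)$, and $J(f^p)$ is backward invariant under $f$. Being infinite, it contains a point $y\notin E(f)$. Now (ii) gives $J(f)\subset\overline{\OO_f^-(y)}\subset J(f^p)$. \qed

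\subsection{Proof of Theorem~\ref{Main}}

Replacing $a_n$ by $\inf_{j\ge n}a_j$, we may assume that $(a_n)$ is non-decreasing. Let $Z_0$ and $\nu$ be given by Proposition~\ref{General} for $\Lambda=J(f)$. If a gauge function $h$ is given as in part (iii), we use $g(r)=h(r^2)^2$, which also satisfies $\log g(r)/\log r\to0$.

As $\nu$ has no atoms, its support contains a point $z\notin E(f)$. There exist $x\in U$ and $k\in\N$ with $f^k(x)=z$. This follows from Lemma~\ref{Julia} if $f$ has a pole, and from Theorem~\ref{Conj}(i) if it has none. Let $B\subset U$ be a closed ball about $x$ on which $f,\dots,f^k$ are finite, and put
\[
Z=B\cap f^{-k}(Z_0).
\]
This is a compact subset of $U\cap J(f)$. On $Z$ we have $|f^n|\to\infty$ uniformly, and $|f^n|\le a_{n-k}\le a_n$ for large $n$. This proves (i).

Since $f^k(B)$ is a neighbourhood of $z$, we have $\nu(f^k(Z))=\nu(f^k(B))>0$. By H\"older continuity, there is $\sigma>0$ such that $\diam f^k(A)\le(\diam A)^\sigma$ for all sufficiently small $A\subset B$. In the Lipschitz case we can take $\sigma=1/2$. Fix $p>0$ and $\epsilon>0$. For sufficiently small $A\subset B$,
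\[
\nu(f^k(A))\le h_{p+1}((\diam A)^\sigma)=\sigma^{-p-1}h_{p+1}(\diam A)\le\epsilon\, h_p(\diam A).
\]
Summing over a cover of $Z$ gives $\HH_{h_p}(Z)\ge\nu(f^k(Z))/\epsilon$. Letting $\epsilon\to0$ and using Lemma~\ref{Wallin}, we obtain (ii). Part (iii) follows in the same way from
\[
\nu(f^k(A))\le g((\diam A)^{1/2})=h(\diam A)^2\le\epsilon\,h(\diam A).
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{Sharp}}

We first build a map whose inverse branches on a neighbourhood of infinity are M\"obius transformations. We then compose it with a quasiconformal map that stretches every generation of the resulting nested balls. The first step uses a modified winding map, in the spirit of Martin's conformal traps \cite{Martin}. The nested radial stretching goes back to Gehring and V\"ais\"al\"a \cite{GV}. Bergweiler \cite{B2} used such stretching to obtain planar maps of polynomial type with Julia sets of dimension zero.

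\subsection{A map with M\"obius inverse branches}

Let $\vartheta:[0,2\pi]\to[0,4\pi]$ be the piecewise linear function with values $0$, $\pi$, $9\pi/4$, $11\pi/4$, $4\pi$ at the nodes $0$, $\pi$, $5\pi/4$, $7\pi/4$, $2\pi$. In cylindrical coordinates, $(r,\theta,z)\mapsto(r,\vartheta(\theta),z)$ defines a quasiregular self-map of $\Rh^d$ that is the identity on $\{x_2\ge0\}$. Each point near the unit vector $e_2$ has exactly one preimage in $\{x_2<0\}$, obtained by rotation through $\pi$.

Conjugate this map by a M\"obius transformation taking $\{x_2<0\}$ to $B(0,1)$ and $e_2$ to $\infty$. We get a quasimeromorphic map $H$ that is the identity outside $B(0,1)$, a M\"obius transformation $\gamma$, and $R_0>1$ with the following property: if $|y|\ge R_0$, then $\gamma(y)$ is the unique preimage of $y$ under $H$ in $B(0,1)$. Since $\gamma(\infty)$ is finite, we may increase $R_0$ so that $\gamma$ is $1$-Lipschitz on $\{y:|y|\ge R_0\}$.

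Let $p_k=b_ke_1$ for $k\ge0$, where $b_0=3$ and $b_{k+1}\ge b_k+R_0+3$. The growth of $(b_k)$ will be specified in Section~8.3. Define
\[
G(x)=p_k+\tfrac12H(2(x-p_k))\quad\text{for }x\in B(p_k,\tfrac12),\ k\ge1,
\]
and $G(x)=x$ elsewhere in $\R^d$. Then $G$ is quasimeromorphic. Let $\Delta=\Rh^d\setminus B(0,1)$, let $\bar x$ be the reflection of $x$ in $\{x_1=0\}$, and define sense-preserving M\"obius transformations by
\[
\psi_0(x)=p_0+\frac{\bar x}{2|x|^2},\qquad \psi_k(x)=p_k+\tfrac12\gamma\big(2(\psi_0(x)-p_k)\big)\quad(k\ge1).
\]
Then $\psi_k(\Delta)\subset\overline B(p_k,1/2)$ for all $k\ge0$, and $f_0=\psi_0^{-1}\circ G$ satisfies
\begin{equation}\label{branches}
f_0^{-1}(y)=\{\psi_k(y):k\ge0\}\quad\text{for }y\in\Delta.
\end{equation}
Let $\chi(x,y)=|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$ be the chordal metric, so that $\chi(x,y)\le\min\{1,|x-y|\}$. For finite $x,y\in\Delta$ we have
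\begin{equation}\label{lip}
|\psi_k(x)-\psi_k(y)|\le|\psi_0(x)-\psi_0(y)|=\frac{|x-y|}{2|x||y|}\le\chi(x,y).
\end{equation}

\subsection{Stretching}

For $k,n\ge0$, put
\[
\psi_{k,n}(x)=p_k+2^{1-2^n}(\psi_k(x)-p_k).
\]
Thus $\psi_{k,0}=\psi_k$ and $\psi_{k,n}(\Delta)\subset\overline B(p_k,2^{-2^n})$. Let $\Theta_n$ be the identity outside the balls $B(p_k,1)$, $k\ge0$, and in these balls let
\[
\Theta_n(x)=\begin{cases}p_k+|x-p_k|^{-1/2}(x-p_k)&\text{if }2^{-2^{n+1}}\le|x-p_k|<1,\\
p_k+2^{2^n}(x-p_k)&\text{if }|x-p_k|<2^{-2^{n+1}}.\end{cases}
\]
These maps are $K_0$-quasiconformal on $\Rh^d$, with $K_0$ depending only on $d$. They preserve $\Delta$, are the identity near $\partial\Delta$, and satisfy
\begin{equation}\label{theta}
\Theta_n\circ\psi_{k,n+1}=\psi_{k,n}\quad\text{on }\Delta.
\end{equation}

For a word $w=(k_0,\dots,k_{n-1})$ of length $|w|=n$ in the non-negative integers, put
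\[
\Psi_w=\psi_{k_0,0}\circ\dots\circ\psi_{k_{n-1},n-1},\qquad\Psi_w'=\psi_{k_0,1}\circ\dots\circ\psi_{k_{n-1},n}.
\]
Both maps are the identity for the empty word. Let $\Delta_w=\Psi_w(\Delta)$ and $\Delta_w'=\Psi_w'(\Delta)$. In each of these two families, words of equal length give disjoint balls, and extending a word gives a smaller ball. Also $\Delta_{kw}=\psi_k(\Delta_w')$.

Let $\mathcal Q$ be the compact family of $K_0$-quasiconformal self-maps of $\Rh^d$ that fix $B(0,1)$ pointwise. We construct $\varphi_n\in\mathcal Q$ such that
\begin{equation}\label{phi}
\varphi_n=\Psi_w\circ(\Psi_w')^{-1}\quad\text{on }\Delta_w'\text{ whenever }|w|=n.
\end{equation}
Let $\varphi_0$ be the identity. To obtain $\varphi_{n+1}$, replace $\varphi_n$ by $\Psi_w\circ\Theta_n\circ(\Psi'_w)^{-1}$ on each $\Delta_w'$ with $|w|=n$. Each replacement is $K_0$-quasiconformal, maps $\Delta_w'$ onto $\Delta_w$, and agrees with $\varphi_n$ near the boundary of $\Delta_w'$. So any finite number of replacements gives a member of $\mathcal Q$, and $\varphi_{n+1}\in\mathcal Q$ by compactness. By \eqref{theta}, $\varphi_{n+1}$ satisfies \eqref{phi} with $n+1$ in place of $n$.

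Let $\varphi\in\mathcal Q$ be the uniform limit of a subsequence of $(\varphi_n)$. Since $\varphi_n(\Delta_w')=\Delta_w$ for all $n\ge|w|$, we have $\varphi(\Delta_w')=\Delta_w$. Define
\[
f=\varphi\circ f_0.
\]
This map is quasimeromorphic. By \eqref{branches} it takes every value in $\Delta$ infinitely often, so it is of transcendental type and has infinitely many poles. Moreover,
\[
f^{-1}(\Delta_w)=f_0^{-1}(\Delta_w')=\bigcup_{k\ge0}\Delta_{kw}
\]
for every word $w$. In particular $f(B(0,1))\subset B(0,1)$, so a point whose orbit enters $B(0,1)$ lies in neither $I(f)$ nor $J(f)$. It follows that
\[
I(f)\cup J(f)\subset F\cup\OO_f^-(\infty),\quad\text{where }F=\bigcap_{n\ge1}\bigcup_{|w|=n}\Delta_w.
\]
As $\OO_f^-(\infty)$ is countable, it remains to choose $(b_k)$ so that $\HH_h(F)=0$.

\subsection{The covering estimate}

For $j\ge1$, let $F_j$ be the part of $F$ in $\psi_0(\Delta)\cup\dots\cup\psi_j(\Delta)$. Fix $n\ge1$. Each point of $F_j$ lies in $\Delta_v$ for a word $v$ of length $n+1$ whose first letter is at most $j$. By considering the first letter of $v$ that exceeds $j$, if there is one, we see that $F_j$ is covered by the sets
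\[
\Delta_w\quad(|w|=n+1),\qquad\Psi_w(\{x:|x|\ge b_{j+1}-1\})\quad(1\le|w|\le n),
\]
where $w$ runs over words with letters in $\{0,\dots,j\}$. There are at most $2(j+1)^{n+1}$ of these sets. By \eqref{lip}, those of the first kind have Euclidean diameter at most $2^{1-2^n}$, and those of the second kind have diameter at most $2/(b_{j+1}-1)$.

For $r\in(0,1/2)$, let $n(r)$ be the least $n$ with $2^{1-2^n}\le r$. Then $2^{n(r)}\le4\log_2(1/r)$, so
\[
2(j+1)^{n(r)+1}\le C_j\left(\log\frac1r\right)^{\log_2(j+1)},
\]
where $C_j$ depends only on $j$. By the hypothesis on $h$ with $p=\log_2(j+1)$, there is $r_j\in(0,1/(2j))$ such that
\[
2(j+1)^{n(r_j)+1}h(r_j)<\frac1j.
\]
The numbers $r_j$ depend only on $h$. We may therefore choose $(b_k)$ at the outset so that $b_{j+1}\ge1+2/r_j$ for all $j\ge1$.

With this choice, $F_j$ has a cover by sets $A$ of diameter at most $r_j$ with $\sum h(\diam A)<1/j$. Since the sets $F_j$ increase, letting $j\to\infty$ shows that $\HH_h(F_i)=0$ for every $i$. Their union is $F$, so $\HH_h(F)=0$. \qed

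\end{document}
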